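# Every union-closed family has an element in more than 39% of its sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every finite union-closed family containing a nonempty set has an element that lies in more than 0.39 of its members. The previous record was 0.38288525…, and the one-coordinate coupling method behind it cannot reach 0.3831. Our proof combines Gilmer's entropy argument with Reimer's compression. The main new step bounds the entropy of a union of two random members after part of the ground set has been compressed. No computer verification is needed.

## 1. Introduction

A family of sets is *union-closed* if it contains the union of any two of its members. Frankl's conjecture states that every finite union-closed family containing a nonempty set has an element in at least half of its members.

**Previous results.** Reimer [12] proved that the average size of a member of a union-closed family $\mathcal F$ is at least $\frac12\log_2|\mathcal F|$. Bruhn and Schaudt [4] proved the graph form of the conjecture, up to any error $\delta>0$, for almost all random bipartite graphs with fixed edge probability. Gilmer [8] obtained the first constant valid for all families. The constant then developed as follows.

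| Constant | Source |
|---|---|
| $0.01$ | Gilmer [8] |
| $(3-\sqrt5)/2=0.38196\ldots$ | Alweiss–Huang–Sellke [1], Chase–Lovett [6], Pebody [11], Sawin [13] |
| $0.38234$ | Yu [15] and Cambie [5], following Sawin [13] |
| $0.382709$ | Liu [10], under numerically checked hypotheses |
| $0.38288525$ | Jiang [9] and Costa–Sadhu [7], computer-assisted |

Our result is the following.

**Theorem 1.** *Every finite union-closed family $\mathcal F$ containing a nonempty set has an element that lies in more than $0.39\,|\mathcal F|$ of its members.*

Frankl's conjecture itself remains open. In the language of [3, 4], Theorem 1 says that every bipartite graph with an edge satisfies it up to $\delta=0.11$.

**Corollary 2.** *In every bipartite graph with at least one edge, each colour class contains a vertex that lies in fewer than 61% of the maximal stable sets.*

*Proof.* Let $L,R$ be the classes. The map $M\mapsto L\setminus M$ is a bijection from the maximal stable sets onto the union-closed family $\{N(S):S\subseteq R\}$. Apply Theorem 1, and then exchange $L$ and $R$. ∎

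**The barrier at 0.3831.** The earlier proofs expose two random members of $\mathcal F$ one coordinate at a time. They bound the entropy of each bit of the union by its entropy given both histories. They then prove a one-coordinate inequality, which must hold in particular when the two histories are independent.

No such inequality holds at a frequency $c\ge0.3831$. Write $h$ for binary entropy, and let $u$ be the conditional probability that a bit is $0$. Suppose that $u=0.7$ with probability $w=(1-c)/0.7$, and $u=0$ otherwise. The bit has conditional entropy $w\,h(0.7)$. With independent histories, the union bit has conditional entropy at most $w^2$, however the two new bits are coupled. But $w<h(0.7)$ when $c\ge0.3831$. Related limitations appear in [5, 7, 9].

**Idea of the proof.** Gilmer's estimate has a surplus on coordinates that are nearly determined by the history. It has a deficit only on unpredictable coordinates, and only when these carry more entropy than Reimer's argument would allow.

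Reimer's argument cannot be applied to the unpredictable coordinates alone, because a projection of a uniform distribution need not be uniform. We restore uniformity by compressing the predictable coordinates and conditioning on the record of the compression. Proposition 5 bounds the cost of this conditioning, and the surplus in Gilmer's estimate pays for it.

## 2. Preliminaries

Entropies and $\log$ are in base 2, and $\ln$ is the natural logarithm. We use two known inequalities, valid for $u\in[0,1]$:

$$h(u^2)\ge\tfrac{1+\sqrt5}{2}\,u\,h(u),\tag{1}$$

$$h(u)\le2\sqrt{u(1-u)}.\tag{2}$$

The first is Boppana's inequality [2]; see also [1]. The second is standard; see [14] for a stronger form.

For $x_1,\dots,x_r\ge0$ with sum $s$, put

$$\Phi(x_1,\dots,x_r)=\sum_j x_j\log(s/x_j).$$

This function is symmetric and nondecreasing in each argument. It is concave and homogeneous, so $\Phi(\mathbf x)+\Phi(\mathbf y)\le\Phi(\mathbf x+\mathbf y)$. It satisfies the grouping rule

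$$\Phi(x_1,x_2,x_3,\dots)=\Phi(x_1+x_2,x_3,\dots)+\Phi(x_1,x_2).$$

Concavity in the first argument gives $\Phi(x+y,z)\le\Phi(x,z)+\Phi(y,z)$. Finally,

$$\Phi(x,y)=\inf_{0<q<1}\Big(x\log\frac1q+y\log\frac1{1-q}\Big).\tag{3}$$

Put $b(u)=\min(u,1-u)$. For a random bit $X$ and a random variable $W$, define

$$\operatorname{err}(X\mid W)=\mathbb E\,b\big(\Pr(X=0\mid W)\big).$$

Since $b$ is concave, further conditioning cannot increase this quantity.

After identifying elements that lie in the same members, we may assume that the ground set is $\{1,\dots,n\}$. We identify sets with their indicator vectors, and write $A_{>i}=(A_{i+1},\dots,A_n)$ and so on.

## 3. Compression

This section is a form of Reimer's argument [12], arranged so that it can be stopped part of the way through.

Let $\mathcal F\subseteq\{0,1\}^n$ be union-closed. We define bits $T_1(A),\dots,T_n(A)$ for $A\in\mathcal F$ recursively. Once $T_{<i}$ is defined, put

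$$\mathcal F_t=\{A_{\ge i}:A\in\mathcal F,\ T_{<i}(A)=t\}\qquad(t\in\{0,1\}^{i-1}).$$

For $A$ with $T_{<i}(A)=t$, set $T_i(A)=1$ if $A_i=0$ and $(1,A_{>i})\in\mathcal F_t$. Otherwise set $T_i(A)=0$.

**Lemma 3.** *Let $1\le i\le n+1$.*

*(a) The map $A\mapsto(T_{<i}(A),A_{\ge i})$ is injective, and each $\mathcal F_t$ with $t\in\{0,1\}^{i-1}$ is union-closed. In particular, for fixed $t$ we may write $T_j(X)$ for $X\in\mathcal F_t$.*

*(b) For fixed $t$, the subcubes*

$$Q(X)=\{Y\in\{0,1\}^{\{i,\dots,n\}}: Y\supseteq X,\ Y_j=0\text{ for all }j\ge i\text{ with }T_j(X)=1\},$$

*where $X\in\mathcal F_t$, are pairwise disjoint.*

*Proof.* (a) Use induction on $i$, the case $i=1$ being trivial. For $\varepsilon\in\{0,1\}$ put $\mathcal G_\varepsilon=\{Y:(\varepsilon,Y)\in\mathcal F_t\}$. Both families are union-closed.

Deleting coordinate $i$ maps the members of $\mathcal F_t$ with $T_i=1$ bijectively onto $\mathcal F_{t1}=\mathcal G_0\cap\mathcal G_1$. It maps the other members bijectively onto $\mathcal F_{t0}=\mathcal G_0\cup\mathcal G_1$. The first family is an intersection of union-closed families, and the second is a projection of $\mathcal F_t$. So both are union-closed.

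(b) We show by downward induction on $i$ that $Q(X)\cap\mathcal F_t=\{X\}$. This is trivial for $i=n+1$. Let $Y\in Q(X)\cap\mathcal F_t$.

If $T_i(X)=0$, then $X_{>i}$ and $Y_{>i}$ both lie in $\mathcal F_{t0}$. If $T_i(X)=1$, then $Y_i=0$ and $(1,Y_{>i})=Y\cup(1,X_{>i})\in\mathcal F_t$, so both lie in $\mathcal F_{t1}$. In either case induction gives $Y_{>i}=X_{>i}$. If $Y\ne X$, then $X_i=0$ and $Y_i=1$. This means $T_i(X)=1$, contradicting $Y\in Q(X)$.

Now suppose that $Q(X)$ and $Q(X')$ meet. Then both contain $X\cup X'$, which belongs to $\mathcal F_t$. Hence $X=X\cup X'=X'$. ∎

From now on $A$ is uniform on $\mathcal F$ and $T_i=T_i(A)$. Put

$$p_i=\Pr(A_i=1),\qquad\beta_i=\Pr(T_i=1),\qquad\tau_i=H(T_i\mid T_{<i}).$$

By Lemma 3(a), given $T_{<i}=t$, the vector $A_{\ge i}$ is uniform on $\mathcal F_t$.

**Lemma 4.** *(a) $\beta_i=\operatorname{err}(A_i\mid T_{<i},A_{>i})$.*

*(b) For $0\le k\le n$, we have $H(A_{>k}\mid T_{\le k})\le\sum_{i>k}\Phi(p_i,\beta_i)$.*

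*Proof.* (a) Given $(T_{<i},A_{>i})$, either $A_i$ is determined and $T_i=0$, or $A_i$ is a fair bit and $T_i=1-A_i$.

(b) Fix numbers $q_i\in(0,1)$, and give the cube the product measure in which coordinate $i$ equals $1$ with probability $q_i$. By Lemma 3(b), for each $t\in\{0,1\}^k$,

$$\sum_{X\in\mathcal F_t}\prod_{i>k}q_i^{X_i}(1-q_i)^{T_i(X)}\le1.$$

Gibbs' inequality, averaged over $t$, gives

$$H(A_{>k}\mid T_{\le k})\le\sum_{i>k}\Big(p_i\log\frac1{q_i}+\beta_i\log\frac1{1-q_i}\Big).$$

Now apply (3). ∎

Since $\beta_i\le p_i$, the case $k=0$ recovers Reimer's theorem $\log|\mathcal F|\le2\sum_i p_i$.

## 4. The entropy of a union under compression

Let $B$ be an independent copy of $A$. Put

$$T'_i=T_i(B),\qquad Z=A\cup B,\qquad W_i=(T_{<i},T'_{<i}).$$

The next proposition is the main new step. Its error term is linear in $\beta_i$, although $\tau_i$ may be of order $\beta_i\log(1/\beta_i)$.

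**Proposition 5.** *If $p_i\le0.39$, then*

$$H(Z_{\ge i}\mid W_i)-H(Z_{>i}\mid W_{i+1})\ge1.22\,\tau_i-1.76\,\beta_i.$$

*Proof.* We have $H(T_i,T'_i\mid W_i)=2\tau_i$. By the chain rule, the left side therefore equals $2\tau_i-J$, where

$$\begin{aligned}J&=H(T_i,T'_i\mid Z_{>i},W_i)-H(Z_i\mid Z_{>i},W_i)\\&=H(T_i,T'_i\mid Z_i,Z_{>i},W_i)-H(Z_i\mid T_i,T'_i,Z_{>i},W_i).\end{aligned}$$

We must show that $J\le0.78\,\tau_i+1.76\,\beta_i$.

**Step 1: a fixed value of $W_i$.** Condition on $W_i=(t,t')$, and let $J_{t,t'}$ be the corresponding conditional value of $J$. The vectors $A_{\ge i}$ and $B_{\ge i}$ are now independent and uniform on $\mathcal F_t$ and $\mathcal F_{t'}$. Under this conditioning, put

$$p=\Pr(A_i=1),\qquad\beta=\Pr(T_i=1),\qquad d=1-p-\beta.$$

Define $p',\beta',d'$ in the same way for $B$, and put $P=\Pr(Z_i=1)=p'+p(1-p')$. Note that $\beta\le p$, and hence $\beta\le\frac12$.

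Fix a value $z$ of $Z_{>i}$. For $x,y\in\{0,1\}$ define

$$\begin{aligned}a_{xy}&=\Pr(Z_{>i}=z,\ Z_i=0,\ T_i=x,\ T'_i=y),\\c_{xy}&=\Pr(Z_{>i}=z,\ Z_i=1,\ T_i=x,\ T'_i=y).\end{aligned}$$

Then $c_{11}=0$, and the contribution of $z$ to $J_{t,t'}$ is

$$\Phi(a_{00},a_{10},a_{01},a_{11})+\Phi(c_{00},c_{10},c_{01})-\Phi(a_{00},c_{00})-\Phi(a_{10},c_{10})-\Phi(a_{01},c_{01}).\tag{4}$$

When $T_i=1$, changing $A_i$ to $1$ gives another member of $\mathcal F_t$, now with $T_i=0$. This operation is injective, preserves probability and leaves $Z_{>i}$ unchanged. The same holds for $B$. Consequently

$$c_{00}\ge a_{10}+a_{01}+a_{11},\qquad c_{10}\ge a_{11},\qquad c_{01}\ge a_{11}.$$

For the first inequality, change every sample whose $T$-bit is $1$. The three images are disjoint, since they have $(A_i,B_i)=(1,0),(0,1),(1,1)$ respectively. For the other two inequalities, change just one sample.

The properties of $\Phi$ now give

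$$\begin{aligned}\Phi(a_{00},a_{10},a_{01},a_{11})&=\Phi(a_{00},a_{10}+a_{01}+a_{11})+\Phi(a_{10}+a_{01},a_{11})+\Phi(a_{10},a_{01})\\&\le\Phi(a_{00},c_{00})+\Phi(a_{10},c_{10})+\Phi(a_{01},c_{01})+\Phi(a_{10},a_{01}).\end{aligned}$$

So (4) is at most $\Phi(a_{10},a_{01})+\Phi(c_{00},c_{10},c_{01})$.

Summed over $z$, the masses $a_{10},a_{01},c_{10},c_{01}$ become $\beta d',d\beta',\beta p',p\beta'$, and the three $c$-masses total $P$. Superadditivity of $\Phi$, followed by subadditivity of the entropy of $(T_i,T_i')$ given $Z_i=1$, yields

$$J_{t,t'}\le\Phi(\beta d',d\beta')+\Phi(\beta p',P-\beta p')+\Phi(p\beta',P-p\beta').\tag{5}$$

**Step 2: averaging.** As $W_i$ varies, $(p,\beta,d)$ and $(p',\beta',d')$ are independent and identically distributed. With $m=1-p_i$ we have

$$\mathbb Ep=p_i,\qquad\mathbb E\beta=\beta_i,\qquad\mathbb Eh(\beta)=\tau_i,\qquad\mathbb Ed\le m.$$

Put $\alpha=0.0951\,p_i$ and $\gamma=\frac58m$. Since $p_i\le0.39$, we have $\alpha\le\gamma/4$.

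Consider the second term of (5). Let $\ell=-\ln(1-\beta)$. Convexity gives $-\ln(1-\beta s)\le s\ell$ for $s\in[0,1]$. So for $p'>0$,

$$\begin{aligned}(\ln2)\big(\Phi(\beta p',P-\beta p')-p'h(\beta)\big)&=\int_{p'}^{P}-\ln\Big(1-\frac{\beta p'}{x}\Big)\,dx\\&\le\ell\,p'\ln\frac P{p'}\\&\le\ell\Big(0.0951\,p'+\tfrac58p(1-p')\Big).\end{aligned}$$

The last step uses the tangent bound $\ln y\le\ln\frac85-1+\frac58y$. The resulting inequality is trivially true when $p'=0$.

Averaging over $p'$ turns the right side into $\ell(\alpha+\gamma p)$. For $\beta\le\frac12$ we have $\ell\le\beta(1+0.8\beta)$. Since $0.8(\alpha+\gamma)\le\gamma$, it follows that $\ell(\alpha+\gamma p)\le\beta(\alpha+\gamma p+\gamma\beta)$. Hence

$$\mathbb E\,\Phi(\beta p',P-\beta p')\le p_i\tau_i+\frac1{\ln2}\,\mathbb E\big[\beta(\alpha+\gamma(1-d))\big].\tag{6}$$

The third term of (5) has the same expectation.

For the first term, put $\kappa=\frac85\ln2-m>0$. By (2), Cauchy–Schwarz and Jensen's inequality,

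$$\begin{aligned}\mathbb E\,\Phi(\beta d',d\beta')&\le2\big(\mathbb E\sqrt{\beta d}\big)^2\le2\,\mathbb E[\beta(d+\kappa)]\;\mathbb E\frac d{d+\kappa}\\&\le\frac{2m}{m+\kappa}\,\mathbb E[\beta(d+\kappa)]=\frac{2\gamma}{\ln2}\,\mathbb E[\beta(d+\kappa)].\end{aligned}\tag{7}$$

Add (7) to twice (6). The terms in $\beta d$ cancel, leaving

$$\begin{aligned}J&\le2p_i\tau_i+\frac{2\beta_i}{\ln2}\big(\alpha+\gamma(1+\kappa)\big)\\&=2p_i\tau_i+2(1-p_i)\beta_i+\frac{2\beta_i}{\ln2}\Big(0.0951\,p_i+\tfrac58p_i(1-p_i)\Big).\end{aligned}$$

Since $\tau_i=\mathbb Eh(\beta)\ge2\beta_i$, the last expression is nondecreasing in $p_i\in[0,0.39]$ when $\tau_i,\beta_i$ are held fixed. At $p_i=0.39$ it equals $0.78\,\tau_i+(1.7560\ldots)\beta_i$. ∎

## 5. Proof of Theorem 1

For a random variable $u\in[0,1]$ with an independent copy $v$, define

$$\Delta(u)=1.22\,\mathbb Eh(u)-\mathbb Eh(uv).$$

We need the following analytic statement, which is proved in Section 6.

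**Proposition 6.** *Let $u,u'$ be random variables in $[0,1]$, each with mean at least $0.61$. Put $\bar h=\mathbb Eh(u)$ and $\bar b=\mathbb Eb(u)$, and define $\bar h',\bar b'$ likewise from $u'$.*

*(a) If $0<\bar b\le0.01$, then*

$$0.76\,\Delta(u)+0.24\cdot1.76\,\bar b<0.22\,\bar h.$$

*(b) If $\bar b>0.01$ and $\bar b'\le\bar b$, then*

$$0.76\,\Delta(u)+0.24\,\Delta(u')+0.088\big(\Phi(0.39,\bar b')-\bar h'\big)<0.22\,\bar h.$$

*Proof of Theorem 1.* The case $|\mathcal F|=1$ is trivial. Suppose that $|\mathcal F|\ge2$ and that $p_i\le0.39$ for all $i$. Since $Z\in\mathcal F$, we have $H(Z)\le\log|\mathcal F|=H(A)$.

**The order of the coordinates.** Choose the labels $n,n-1,\dots,1$ in turn. Give label $i$ to an unlabelled element $j$ that maximises $\operatorname{err}(A_j\mid A_{>i})$. Put $b_i=\operatorname{err}(A_i\mid A_{>i})$. For $i<n$,

$$b_i\le\operatorname{err}(A_i\mid A_{>i+1})\le b_{i+1}.$$

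So there is a $k\in\{0,\dots,n\}$ such that $b_i\le0.01$ exactly when $i\le k$.

Perform the compression in this order, and define

$$u_i=\Pr(A_i=0\mid A_{>i})\quad(1\le i\le n),\qquad u'_i=\Pr(A_i=0\mid T_{\le k},A_{>i})\quad(i>k).$$

All these variables have mean at least $0.61$. Put $h_i=\mathbb Eh(u_i)$, $h'_i=\mathbb Eh(u'_i)$ and $b'_i=\mathbb Eb(u'_i)$. Lemma 4(a) gives

$$\beta_i\le b_i\ \text{ for all }i,\qquad\beta_i\le b'_i\le b_i\ \text{ for }i>k.\tag{8}$$

The chain rule and Lemma 3(a) give

$$H(A)=\sum_i h_i=\sum_{i\le k}\tau_i+\sum_{i>k}h'_i.\tag{9}$$

**First inequality.** Gilmer's estimate is

$$H(Z)\ge\sum_iH(Z_i\mid A_{>i},B_{>i})=\sum_i\big(1.22\,h_i-\Delta(u_i)\big).$$

Since $H(Z)\le H(A)$, it implies

$$0.22\,H(A)\le\sum_i\Delta(u_i).\tag{I}$$

**Second inequality.** Sum Proposition 5 over $i\le k$, and apply Gilmer's estimate to $H(Z_{>k}\mid W_{k+1})$. This gives

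$$H(Z)\ge\sum_{i\le k}(1.22\,\tau_i-1.76\,\beta_i)+\sum_{i>k}H(Z_i\mid W_{k+1},A_{>i},B_{>i}).$$

By independence of $A$ and $B$, the terms of the last sum equal $1.22\,h'_i-\Delta(u'_i)$. Using (8) and (9), we obtain

$$0.22\,H(A)\le1.76\sum_{i\le k}b_i+\sum_{i>k}\Delta(u'_i).\tag{II}$$

**Third inequality.** Lemma 4(b) and (8) give

$$0\le\sum_{i>k}\big(\Phi(0.39,b'_i)-h'_i\big).\tag{III}$$

**Conclusion.** Add (I), (II) and (III) with weights $0.76$, $0.24$ and $0.088$. The left side is $0.22\,H(A)$.

On the right, a coordinate with $b_i=0$ has $u_i\in\{0,1\}$, and contributes $0=0.22\,h_i$. Every other coordinate contributes strictly less than $0.22\,h_i$, by Proposition 6(a) if $i\le k$ and by Proposition 6(b) if $i>k$. There is at least one such coordinate, since $H(A)>0$. Hence

$$0.22\,H(A)<0.22\sum_i h_i=0.22\,H(A),$$

a contradiction. ∎

## 6. Proof of Proposition 6

### 6.1. A positive semidefinite kernel

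On bounded real sequences indexed by $j\ge2$, use the inner product

$$\langle x,y\rangle=\frac1{\ln2}\sum_{j\ge2}\frac{x_jy_j}{j(j-1)}.$$

For $u\in[0,1]$ put $\xi(u)=(u-u^j)_{j\ge2}$. The expansion

$$h(u)=-u\log u+\frac1{\ln2}\sum_{j\ge2}\frac{u-u^j}{j(j-1)}\tag{10}$$

gives

$$\langle\xi(u),\xi(v)\rangle=u\,h(v)+v\,h(u)-h(uv).\tag{11}$$

This identity is closely related to the concavity used in [1].

Let $\zeta=2\xi(\frac12)=(1-2^{1-j})_{j\ge2}$. By (11), $\|\zeta\|^2=3\log3-4<0.755$. Define

$$r(u)=\xi(u)-b(u)\zeta,\qquad e(u)=h(u)-2b(u),\qquad d(u)=u-b(u).$$

Every term of (10) is concave. Subtract from each term its piecewise linear interpolant at $0,\frac12,1$. This gives

$$e(u)=\big(-u\log u-b(u)\big)+\frac1{\ln2}\sum_{j\ge2}\frac{r_j(u)}{j(j-1)},\tag{12}$$

where the bracket and all the $r_j(u)$ are nonnegative.

**Lemma 7.** *For every $u\in[0,1]$:*

1. $\langle\zeta,r(u)\rangle\le e(u)$;
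2. $\langle\zeta,r(u)\rangle\le\frac12e(u)+0.12\,d(u)$;
3. $\|r(u)\|^2\le e(u)\big(0.44\,d(u)+0.1\,b(u)\big)$.

*Proof.* **Part 1** follows from (12), because $\zeta_j\le1$.

**Part 2.** By (11), the left side minus the right side is

$$f(u)=\tfrac12h(u)+2u-2h(u/2)+(5-3\log3)\,b(u)-0.12\,d(u).$$

We have $f(0)=f(\frac12)=0$. For $u\in(0,1)$ other than $\frac12$,

$$f''(u)=\frac{2-3u}{2u(1-u)(2-u)\ln2}.$$

So $f$ is convex on $[0,\frac12]$ and on $[\frac12,\frac23]$, and concave on $[\frac23,1]$.

Direct evaluation gives $f(\frac34)=-0.00195\ldots$ and $f'(\frac34)=-0.0145\ldots$. The tangent at $\frac34$ is therefore negative on $[\frac23,1]$, and so is $f$. Convexity then gives $f\le0$ on the other two intervals.

**Part 3 for $u\le\frac12$.** We may assume $u>0$. Put $t=1-2u$. Then

$$r_j(u)=u\,2^{1-j}\big(1-(1-t)^{j-1}\big)\le ut(j-1)2^{1-j}.$$

Therefore

$$(\ln2)\|r(u)\|^2\le u^2t^2\sum_{j\ge2}\frac{j-1}j4^{1-j}\le u^2t^2\Big(\frac18+\frac1{24}+\frac1{48}\Big)=\frac3{16}u^2t^2.$$

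By (12), $(\ln2)\,e(u)\ge-u\ln(1-t)\ge2ut^2$. The last step follows by integrating $1/(1-t)\ge4t$. Thus $\|r(u)\|^2\le\frac3{32}u\,e(u)\le0.1\,b(u)e(u)$.

**Part 3 for $u\ge\frac12$.** We may assume $u<1$. Put $s=1-u$, so that $r(u)=\xi(1-s)-2s\,\xi(\frac12)$. Expanding with (11) gives

$$\frac{\ln2}{s}\|r(u)\|^2=3s\ln(3s)+(2-s)\ln(2-s)-2(1+s)\ln(1+s).$$

We must therefore show that $F\ge0$ on $(0,\frac12]$, where

$$F(s)=(0.44-0.78s)\Big(\frac{h(s)}s-2\Big)\ln2-3s\ln(3s)-(2-s)\ln(2-s)+2(1+s)\ln(1+s).$$

Using (10) and differentiating twice, we find

$$s^2F''(s)=0.44-2.22s+\frac{2s^2}{1+s}+\sum_{j\ge2}\Big(0.34+\frac{0.88}{j+1}-2^{1-j}\Big)s^j.$$

The coefficients in the sum lie in $(0,0.64)$, so the right side is convex. It is positive at $s=0.2$. At $s=\frac12$ it is at most $0.44-1.11+\frac13+0.32<0$. Hence there is an $s_0\in(0.2,0.5)$ such that $F$ is convex on $(0,s_0]$ and concave on $[s_0,\frac12]$.

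Direct evaluation gives

$$F(0.1)>0.026,\quad-0.83<F'(0.1)<0,\qquad F(0.2)>0.0029,\quad0<F'(0.2)<0.031.$$

So the tangent at $0.1$ is positive for $s\le0.12$, and the tangent at $0.2$ is positive for $s\ge0.12$. Thus $F>0$ on $(0,s_0]$. Since $F(\frac12)=0$, concavity gives $F\ge0$ on $[s_0,\frac12]$. ∎

### 6.2. Bounds on $\Delta$

Define

$$\begin{aligned}P_1(x)&=0.755x^2,&Q_1(x)&=0.2684+1.66x,\\P_2(x)&=0.1464x+0.515x^2,&Q_2(x)&=0.2684+0.66x.\end{aligned}$$

**Lemma 8.** *Let $u\in[0,1]$ be a random variable with mean $m\ge0.61$. Put $\bar h=\mathbb Eh(u)$ and $\bar b=\mathbb Eb(u)$. Then $\bar b\le0.39$, $\bar h\ge2\bar b$, and*

$$\Delta(u)\le0.233\,\bar h,\tag{13}$$

$$\Delta(u)\le P_j(\bar b)+Q_j(\bar b)(\bar h-2\bar b)\qquad(j=1,2).\tag{14}$$

*Proof.* The first two claims follow from $b(u)\le1-u$ and $e(u)\ge0$. By (11),

$$\Delta(u)=\|\mathbb E\xi(u)\|^2-2(m-0.61)\bar h.\tag{15}$$

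By (1) and (11), $\|\xi(u)\|^2\le\frac{3-\sqrt5}2u\,h(u)$. The triangle and Cauchy–Schwarz inequalities then give $\|\mathbb E\xi(u)\|^2\le\frac{3-\sqrt5}2m\bar h$. The resulting bound on (15) is nonincreasing in $m$. Since $0.61\cdot\frac{3-\sqrt5}2<0.233$, we obtain (13).

Put $\bar e=\bar h-2\bar b$. In the same way, Lemma 7(3) gives

$$\|\mathbb Er(u)\|^2\le\bar e\,(0.44m-0.34\bar b).$$

Since $\mathbb E\xi(u)=\bar b\zeta+\mathbb Er(u)$, parts 1 and 2 of Lemma 7 yield

$$\|\mathbb E\xi(u)\|^2\le0.755\,\bar b^2+2\bar b\min\Big\{\bar e,\ \tfrac12\bar e+0.12(m-\bar b)\Big\}+\bar e\,(0.44m-0.34\bar b).$$

Insert either term of the minimum into (15). The result is nonincreasing in $m$, because $0.24\bar b+0.44\bar e\le2\bar h$. Setting $m=0.61$ gives (14). ∎

### 6.3. The final comparison

The bounds (13) and (14) agree when $\bar h=\eta_j(\bar b)$, where

$$\eta_1(x)=2x+\frac{x(0.466-0.755x)}{0.0354+1.66x},\qquad\eta_2(x)=2x+\frac{x(0.3196-0.515x)}{0.0354+0.66x}.$$

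For $\bar h\ge\eta_j(\bar b)$ use (13). For $2\bar b\le\bar h\le\eta_j(\bar b)$ use (14), which is affine in $\bar h$, and compare with the two endpoints. For $j=1,2$ this gives

$$0.22\,\bar h-0.76\,\Delta(u)\ge\min\{0.04292\,\eta_j(\bar b),\ 0.44\,\bar b-0.76\,P_j(\bar b)\},\tag{16}$$

$$0.088\,\bar h-0.24\,\Delta(u)\ge\min\{0.03208\,\eta_j(\bar b),\ 0.176\,\bar b-0.24\,P_j(\bar b)\}.\tag{17}$$

For positive $c_1,\dots,c_4$, the function $x(c_1-c_2x)/(c_3+c_4x)$ has second derivative

$$-\frac{2c_3(c_1c_4+c_2c_3)}{(c_3+c_4x)^3}<0\qquad(x\ge0).$$

So the right sides of (16) and (17) are concave in $\bar b$.

We use $j=1$ on $[0,0.05)$ and $j=2$ on $[0.05,0.39]$. In the next table, rows $U$ and $V$ give the right sides of (16) and (17), in units of $10^{-5}$, rounded down. The column $0.05^-$ uses $j=1$.

| $\bar b$ | $0$ | $0.01$ | $0.02$ | $0.05^-$ | $0.05$ | $0.1$ | $0.2$ | $0.39$ |
|---|---|---|---|---|---|---|---|---|
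| $U$ | 0 | 434 | 735 | 1205 | 1351 | 1993 | 2827 | 4026 |
| $V$ | 0 | 174 | 344 | 834 | 673 | 1285 | 2113 | 3009 |

Let $U$ and $V$ also denote the piecewise linear functions through these values, with a jump at $0.05$. The function $U$ is increasing. By concavity, every $u$ as in Lemma 8 satisfies

$$0.22\,\bar h-0.76\,\Delta(u)\ge U(\bar b),\qquad0.088\,\bar h-0.24\,\Delta(u)\ge V(\bar b).\tag{18}$$

*Proof of Proposition 6(a).* For $0<\bar b\le0.01$ we have $U(\bar b)=0.434\,\bar b>0.4224\,\bar b=0.24\cdot1.76\,\bar b$. Now apply (18). ∎

*Proof of Proposition 6(b).* Apply the first inequality of (18) to $u$ and the second to $u'$. It remains to show that

$$U(\bar b)+V(\bar b')>0.088\,\Phi(0.39,\bar b').\tag{19}$$

By (3), for every $q\in(0,1)$,

$$0.088\,\Phi(0.39,x)\le L_q(x):=0.088\Big(x\log\frac1q+0.39\log\frac1{1-q}\Big).$$

On each interval below, both $L_q$ and $U+V$ are affine. The table gives their endpoint values in units of $10^{-5}$, with those of $L_q$ rounded up.

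| Interval | $q$ | $L_q$ | $U+V$ |
|---|---|---|---|
| $[0.01,0.02]$ | $1/32$ | 598, 1038 | 608, 1079 |
| $[0.02,0.05)$ | $1/12$ | 1062, 2009 | 1079, 2039 |
| $[0.05,0.1]$ | $1/7$ | 1999, 3234 | 2024, 3278 |
| $[0.1,0.2]$ | $2/7$ | 3257, 4847 | 3278, 4940 |
| $[0.2,0.39]$ | $3/7$ | 4923, 6967 | 4940, 7035 |

Hence $U(x)+V(x)>0.088\,\Phi(0.39,x)$ throughout $[0.01,0.39]$. Since $U(\bar b)\ge U(\bar b')$, this proves (19) when $\bar b'\ge0.01$.

Finally, suppose $\bar b'<0.01$. On $[0,0.01]$ the function $L_{1/32}-V$ is affine with slope $0.44-0.174>0$. Therefore

$$0.088\,\Phi(0.39,\bar b')-V(\bar b')\le L_{1/32}(0.01)-V(0.01)<U(0.01)\le U(\bar b).$$

This proves (19) in all cases. ∎

The proof of Theorem 1 is now complete.
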